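\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\title{A Short Computation of the Ellis Groups of\\ $p$-Adic Algebraic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\Q{{\mathbb Q}_p}
\newcommand\M{\mathbb M}
\newcommand\Ga{\mathbb G_a}
\newcommand\Gm{\mathbb G_m}
\newcommand\ext{\mathrm{ext}}
\newcommand\GL{\mathrm{GL}}
\newcommand\SL{\mathrm{SL}}
\DeclareMathOperator{\st}{st}
\DeclareMathOperator{\tp}{tp}

\newtheorem{fct}{Fact}[subsection]
\newtheorem{lem}[fct]{Lemma}
\newtheorem{cor}[fct]{Corollary}
\newtheorem{thm}{Theorem}
\newtheorem*{Thm}{Theorem}
\theoremstyle{definition}
\newtheorem*{Example}{Example}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a connected linear algebraic group over $\Q$ with an Iwasawa decomposition $G=KB$, and let $M\succ\Q$. Bao and Yao proved that the Ellis group of $S_G(M^\ext)$ is $B/B^0$. We give a short proof from Macintyre's quantifier elimination and textbook facts on algebraic groups. An ideal group is placed inside a subsemigroup that maps homomorphically onto $B/B^0$, and the map is shown to be injective on that group by cancellation. No results on definably amenable, fsg or dfg groups are used.
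\end{abstract}

\section{Introduction}

Newelski \cite{New} attached to a group $G$ definable in a structure $M$ the Ellis group of its flow of external types, and asked when this group is $G/G^{00}$. Chernikov and Simon \cite{CS} proved that it is when $G$ is a definably amenable NIP group. It is not for $\SL(2,\mathbb R)$ \cite{GPP} or for $\SL(2,\Q)$ \cite{PPY}, where the answer comes from the Borel subgroup. Bao and Yao \cite{BY} extended the $p$-adic computation to higher rank and to arbitrary models. The purpose of this paper is to give a simpler proof of their theorem.

\begin{Thm}[Bao--Yao]
Let $G$ be a connected linear algebraic group over $\Q$ and $B$ a Borel subgroup defined over $\Q$. Assume that $G=KB$, with $K$ an open, definably compact subgroup defined over $\Q$. Then for every $M\succ\Q$ the Ellis groups of $S_G(M^\ext)$ and $S_B(M^\ext)$ are both isomorphic to $B/B^0$.
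\end{Thm}

Connectedness is tacit in \cite{BY}, where it enters through the identity $N_G(B)=B$. It cannot be dropped, as a nontrivial finite group shows. We do not assume that $G$ is reductive or that $B$ is split.

The proof in \cite{BY} builds an ideal group of $B$ from those of an fsg group and a dfg group. It then multiplies by a generic type of $K$, corrects the product to an idempotent, proves that this idempotent generates a minimal subflow, and computes the twisted group law. Yao and Zhang \cite{YZ} have since treated all groups definable over $\Q$, with a definably amenable component in place of $B$, again by constructing an ideal group of $B$ and multiplying it by an fsg type. We do not reprove their more general result. Both papers draw on the theorem of Chernikov and Simon, on the transfer of fsg or dfg to $M^\ext$ \cite{CPS}, and on results about $p$-adic fsg and dfg groups such as those of \cite{OP,Yao}.

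The proof below needs none of these results, and it constructs no idempotent and checks no minimality. Let $\mu_M$ be the group of elements of $G$ infinitesimal over $M$. The types concentrating on $\mu_MB$ form a semigroup $R$, with a natural homomorphism $\chi$ onto $B/B^0$. We find three types $r,q,v$ such that
\[
r*S_G(M^\ext)\subseteq R,\qquad q*x*v\ \text{ depends only on }\chi(x)\text{ for }x\in R.
\]
The first property puts an ideal group inside $R$. The second makes $\chi$ injective on it, since one can cancel in a group.

Several ingredients have earlier sources. Multiplying by an fsg type on the left and a dfg type on the right is the method of \cite{GPP,PPY,Jag,BY}. Our $q$ and $v$ play these two roles, and Lemmas \ref{v} and \ref{q} are forms of the known dfg and fsg properties, proved here directly. Types concentrating on the product of an infinitesimal subgroup and $B$ occur in \cite{BY} and \cite{YZ}, and Lemma \ref{R} adapts to $\mu_M$ two observations made over $\Q$ in \cite[Lemmas 2.3.3 and 2.3.4]{BY}. For types modulo $\mu_M$ in general, see \cite{PS}. The construction of $r$ is the classical contraction argument for the proximality of flag varieties, which goes back to Furstenberg; see \cite{Gla}, and \cite{Zh} for proximal definable flows over $\Q$. What we contribute is the reduction of the theorem to the two displayed properties, together with their elementary proofs.

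The remainder of this section fixes notation and states the facts we quote. Section 2.1 describes $B^0$ and constructs $v$. Section 2.2 constructs $q$, $\chi$ and $r$. Section 2.3 proves the theorem and deduces an explicit minimal subflow.

\subsection{Notations}

Fix $M\succ\Q$ in the language of rings and an $|M|^+$-saturated $M'\succ M$. Let $(\M',\M)$ be a monster model of the pair $(M',M)$. An \emph{externally definable} set is a set $X=\{a\in M^k: M'\models\phi(a,c)\}$ with $c$ in $M'$. We put $X(\M)=\{a\in\M^k:\M'\models\phi(a,c)\}$. In this way $\M$ becomes a saturated elementary extension of $M^\ext$, the expansion of $M$ by all externally definable sets. The word ``definable'' alone refers to the language of rings. Groups defined over $\Q$ are identified with their $\M$-points, and $B^0$ is the intersection of the definable subgroups of finite index in $B$.

The valuation is written multiplicatively as $|\cdot|$. For a matrix $g$, $\|g\|$ is the largest absolute value of an entry. An element $a\in\M'$ is \emph{bounded} if $|a|\le|c|$ for some $c\in\Q$, and a matrix is bounded if its entries are. The standard part map $\st$ is a ring homomorphism from the bounded elements to $\Q$.

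From now on $G\le\GL_m$, $B$ and $K$ are as in the theorem. For $\delta\in M$ with $0<|\delta|<1$, let $G_\delta$ be the subgroup $\{g\in G:\|g-1\|\le|\delta|\}$. Put
\[
\mu=\bigcap_{n\ge1}G_{p^n},\qquad \mu_M=\bigcap_{\delta}G_\delta\ \subseteq\ \mu .
\]
Since $g\epsilon g^{-1}-1=g(\epsilon-1)g^{-1}$, the group $G(M)$ normalizes $\mu_M$.

\subsection{Definable topological dynamics}

Let $S$ be the compact space of ultrafilters on the externally definable subsets of $G(M)$. By \cite{Sh} this is the type space $S_G(M^\ext)$, a fact that we use only to match notation. Every element of $S$ has the form $[g]=\{X:g\in X(\M)\}$ with $g\in G$. We write $S_B=\{[b]:b\in B\}$.

For $s\in S$ and externally definable $X\subseteq G(M)$, the set $d_sX=\{g\in G(M):g^{-1}X\in s\}$ is externally definable. The semigroup operation of $S$ is given by
\[
X\in x*s\iff d_sX\in x .
\]
It is continuous in $x$, and $d_{x*s}=d_x\circ d_s$. Also $[a]*[b]=[ab]$ whenever $\tp(a/M^\ext,b)$ is finitely satisfiable in $M$, in particular when $a\in G(M)$. See \cite{New}.

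\begin{fct}[\cite{Ell}]\label{ellis}
The minimal subflows of $S$ are its minimal left ideals, and they exist. If $I$ is one, so is $I*s$ for every $s\in S$. Moreover $I$ is the disjoint union of the sets $e*I=e*S*e$, for $e\in I$ idempotent, and each of these is a group with identity $e$. These groups, called the ideal groups, are all isomorphic, even for different $I$.
\end{fct}

The \emph{Ellis group} of $S$ is the isomorphism type of the ideal groups.

\subsection{Algebraic groups over $\Q$}

Let $P_n(y)$ be the formula $\exists z\,(z^n=y)$. Note that $y=0$ is equivalent to $P_2(y)\wedge P_2(py)$. The next fact consists of Macintyre's theorem \cite{Mac} and Hensel's lemma.

\begin{fct}\label{qe}
Every externally definable set is defined by a Boolean combination of conditions $P_n(f(x))$, with $f$ a polynomial over $M'$. For each $n\ge1$ there is $k\in\mathbb N$ such that $|y-1|\le|p^k|$ implies $P_n(y)$.
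\end{fct}

\begin{fct}\label{alg}
The following hold, with all groups and maps defined over $\Q$.
\begin{enumerate}[label=(\roman*)]
\item $G$ is irreducible, and $G(\Q)$ is Zariski dense in it.
\item $B=T\ltimes U$, with $T$ a torus and $U$ unipotent. If $D$ is the maximal split subtorus of $T$, then $T(\Q)/D(\Q)$ is compact.
\item There are normal subgroups $1=U_0\le\dots\le U_l=U$ of $U$ and homomorphisms $\theta_i:\Ga\to U$ with $U_i(M)=U_{i-1}(M)\,\theta_i(M)$.
\item There are an algebraic subgroup $N\le G$ and a homomorphism $\lambda:\Gm\to B$ with the following properties. Multiplication maps the variety $N\times B$ isomorphically onto a Zariski open set $\Omega\subseteq G$, the big cell. For $a\in N$, the Laurent polynomial $\lambda(t)a\lambda(t)^{-1}-1$ involves only positive powers of $t$.
\end{enumerate}
\end{fct}

For (i) and (ii) see \cite[10.6, 18.2, 18.3]{Bor} and \cite[Theorem 3.1]{PR}. For (iii) take $\theta_i(t)=\exp(tY_i)$, where $Y_1,\dots,Y_l$ is a basis of the Lie algebra of $U$ whose initial segments span ideals. For reductive groups, (iv) is \cite[Propositions 2.1.8 and 2.2.9]{CGP}. In general, take a Levi decomposition $G=L\ltimes R_u(G)$ \cite[Theorem 2.3]{PR}. Then $B=(B\cap L)\ltimes R_u(G)$, so the $N$ and $\lambda$ chosen for $B\cap L\le L$ also work for $B\le G$.

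\section{Main Results}

\subsection{The Borel subgroup}

Let $D^{(n)}$ be the group of $n$-th powers in $D$. Put $H_n=D^{(n)}U$ and $H_\infty=\bigcap_nH_n=(\bigcap_nD^{(n)})U$. These groups are normal in $B$, since $B/U$ is commutative.

\begin{lem}\label{B0}
$B^0=(\mu\cap B)H_\infty$, and every coset of $B^0$ in $B$ is type-definable over $\Q$.
\end{lem}

\begin{proof}
Consider the $\Q$-definable groups $B_n=(G_{p^n}\cap B)H_n$. The group $B_n(\Q)$ is open in $B(\Q)$. It is also cocompact, by Fact \ref{alg}(ii) and because the $n$-th powers have finite index in $\Q^\times$. So $B_n$ has finite index in $B$, and by saturation
\[
B^0\subseteq\bigcap_nB_n=(\mu\cap B)H_\infty .
\]
Conversely, every element of $\mu\cap B$, of $\bigcap_nD^{(n)}$ or of $U$ is an $n$-th power in $B$ for all $n$. For $\mu\cap B$ this holds because the $n$-th powers in $B(\Q)$ contain a neighbourhood of $1$, by the inverse function theorem. Such elements lie in every subgroup of finite index, so equality holds. Finally, every coset of $B_n$ has a representative in $B(\Q)$, which gives the last assertion.
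\end{proof}

\begin{lem}\label{germ}
Let $Y\subseteq M^k\times M$ be externally definable. There is $n\ge1$ such that, for any $c\in M^k$, $\alpha\in M^\times$ and $\beta\in M$,
\[
(c,t)\in Y\iff(c,\alpha^nt+\beta)\in Y
\]
for all $t\in M$ with $|t|$ sufficiently large in $|M^\times|$.
\end{lem}

\begin{proof}
Write $Y$ as in Fact \ref{qe}, and let $n$ be a common multiple of the indices of the power predicates that occur. Let $f$ be one of the polynomials that occur, and suppose that $F(t)=f(c,t)=\sum a_it^i$ is not the zero polynomial. It suffices to show that $F(\alpha^nt+\beta)/F(t)$ is a nonzero $n$-th power for large $t$. Scaling $F$ does not change this ratio, so assume $\max|a_i|=1$.

Let $j$ be the largest index such that $|a_j|\ge|\delta|$ for some $\delta\in M^\times$, and fix such a $\delta$. For $t\in M$ with $|t|\ge1$ and $i\neq j$ we have $|a_it^i|\le|t^{j-1}|$. For $i<j$ this holds because $|a_i|\le1$, and for $i>j$ because $|a_i|$ is below all of $|M^\times|$. Hence
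\[
\left|\frac{F(t)}{a_jt^j}-1\right|\le\frac1{|\delta t|}.
\]
Apply this at $t$ and at $\alpha^nt+\beta$. For large $t$, the quotient $F(\alpha^nt+\beta)/(\alpha^{nj}F(t))$ is then close enough to $1$ to be a nonzero $n$-th power.
\end{proof}

\begin{lem}\label{v}
There is $v\in S$ such that $[gh]*v=[g]*v$ for all $g\in G$ and $h\in H_\infty$.
\end{lem}

\begin{proof}
Extend the list $\theta_1,\dots,\theta_l$ of Fact \ref{alg}(iii) by the inclusions $\theta_{l+1},\dots,\theta_k:\Gm\to D$ of the factors of $D\cong\Gm^{k-l}$. Let $\mathcal W$ be an ultrafilter on $M^\times$ containing $\{t:|t|\ge|c|\}$ for every $c\in M$. Put
\[
w_i=\lim_{t\to\mathcal W}[\theta_i(t)],\qquad v=w_k*\dots*w_1,
\]
with $v=[1]$ if $k=0$. For an externally definable $X\subseteq G(M)$,
\[
d_{w_i}X=\{g\in G(M): g\,\theta_i(t)\in X\text{ for $\mathcal W$-almost all }t\}.
\]
This set has two invariance properties.
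\begin{enumerate}[label=(\alph*)]
\item It is right invariant under $\theta_i(M)$ if $i\le l$, and under $\{\theta_i(\alpha^n):\alpha\in M^\times\}$ for some $n$ if $i>l$. This is Lemma \ref{germ} applied to $\{(g,t):g\,\theta_i(t)\in X\}$.
\item If $X$ is right invariant under a subgroup of $G(M)$ normalized by all $\theta_i(t)$ with $t\in M^\times$, then so is $d_{w_i}X$. Indeed, $gh\,\theta_i(t)=g\,\theta_i(t)\cdot\theta_i(t)^{-1}h\,\theta_i(t)$.
\end{enumerate}
Apply $d_{w_1},\dots,d_{w_k}$ to $X$ in this order. After step $i\le l$ the resulting set is right invariant under $U_i(M)$. Each later step adds the $n$-th powers in one factor of $D(M)$, for some $n$. It keeps the invariance already obtained, since every group between $U(M)$ and $B(M)$ is normal in $B(M)$.

Thus $d_vX$ is right invariant under $H_n(M)$ for some $n$, and by elementarity $(d_vX)(\M)$ is right invariant under $H_n$. So for $h\in H_\infty$ we have $d_vX\in[gh]$ if and only if $d_vX\in[g]$, as required.
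\end{proof}

\subsection{Infinitesimals and the big cell}

\begin{lem}\label{q}
There is $q\in S$ such that $q*[\epsilon g]=q*[g]$ for all $\epsilon\in\mu$ and $g\in G$.
\end{lem}

\begin{proof}
By Fact \ref{alg}(i), some ultrafilter $\mathcal U$ on $G(\Q)$ contains $\{\gamma:f(\gamma)\ne0\}$ for every nonzero $f$ in the coordinate ring $\Q[G]$. Put $q=\lim_{\gamma\to\mathcal U}[\gamma]$, so that $q*[g]=\lim_{\gamma\to\mathcal U}[\gamma g]$. Fix $\epsilon$, $g$ and a polynomial $f$ over $M'$, and put $F(x)=f(xg)$. By Fact \ref{qe}, it suffices to show that $F(\gamma\epsilon)$ and $F(\gamma)$ satisfy the same predicates $P_n$ for $\mathcal U$-almost all $\gamma$.

On $G$ we can write $F=\sum c_if_i$, where $c_i\in\M'$ and the $f_i$ are polynomials over $\Q$ that are linearly independent in $\Q[G]$. If all $c_i$ vanish there is nothing to prove. Otherwise let $c$ be a coefficient of largest absolute value. Then $\bar F=\sum\st(c_i/c)f_i$ is nonzero in $\Q[G]$, so for $\mathcal U$-almost all $\gamma$,
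\[
\st(F(\gamma\epsilon)/c)=\st(F(\gamma)/c)=\bar F(\gamma)\neq0 .
\]
For these $\gamma$ the ratio $F(\gamma\epsilon)/F(\gamma)$ has standard part $1$, and so is an $n$-th power for every $n$.
\end{proof}

Let $R=\{[\epsilon b]:\epsilon\in\mu_M,\ b\in B\}$. It contains $S_B$.

\begin{lem}\label{R}
$R$ is a subsemigroup of $S$, and $\chi([\epsilon b])=bB^0$ defines a homomorphism $\chi:R\to B/B^0$.
\end{lem}

\begin{proof}
By Lemma \ref{B0}, the sets $\mu_MbB^0$ are type-definable over $M$. Distinct cosets $bB^0$ give disjoint sets, because $\mu_M\cap B\subseteq B^0$. So $\chi$ is well defined.

Let $x=[\epsilon b]$ and $y=[\epsilon'b']$ be in $R$. Passing to a coheir, we may assume that $\tp(\epsilon,b/M^\ext,\epsilon',b')$ is finitely satisfiable in $M$. For each $\delta$, the formula $z\epsilon'z^{-1}\in G_\delta$ holds for all $z\in G(M)$, and hence for $z=b$. Thus $b\epsilon'b^{-1}\in\mu_M$, and
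\[
x*y=[\epsilon b\epsilon'b']=[\epsilon\,(b\epsilon'b^{-1})\,bb']
\]
lies in $R$ and has image $bb'B^0$.
\end{proof}

\begin{lem}\label{r}
There is $r\in S$ such that $r*S\subseteq R$.
\end{lem}

\begin{proof}
By saturation, $\mu_MB=\bigcap_\delta G_\delta B$. So we need a point common to the closed sets $\{x\in S:(G_\delta B)(M)\in x*[g]\}$, for all $g\in G$ and all $\delta$. By compactness it suffices, given $g_1,\dots,g_k\in G$ and $\delta$, to find $h\in G(M)$ with $hg_i\in G_\delta B$ for all $i$.

As $G=KB$, we may assume that $g_i\in K$. Then $g_i$ and $g_i^{-1}$ are bounded, so $\st(g_i)\in G(\Q)$. By Fact \ref{alg}(i) there is $\gamma\in G(\Q)$ with $\gamma\st(g_i)\in\Omega$ for all $i$. The projection $\Omega(\Q)\to N(\Q)$ is defined and bounded on a neighbourhood of each of these points in $G(\Q)$. Hence $\gamma g_i=a_ib_i$, with $a_i\in N$ bounded and $b_i\in B$.

By Fact \ref{alg}(iv), $\lambda(t)a_i\lambda(t)^{-1}-1$ is a polynomial in $t$ with bounded coefficients and no constant term. So for sufficiently small $t\in M^\times$ and all $i$,
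\[
\lambda(t)\gamma g_i=\bigl(\lambda(t)a_i\lambda(t)^{-1}\bigr)\,\lambda(t)b_i\in G_\delta B .
\]
Take $h=\lambda(t)\gamma$.
\end{proof}

\subsection{Ellis groups and minimal subflows}

Fix $v$, $q$ and $r$ as in Lemmas \ref{v}, \ref{q} and \ref{r}.

\begin{thm}\label{main}
Some ideal group $E$ of $S$ is contained in $R$, and $\chi$ maps it isomorphically onto $B/B^0$. Consequently the Ellis groups of $S_G(M^\ext)$ and $S_B(M^\ext)$ are both isomorphic to $B/B^0$.
\end{thm}

\begin{proof}
Let $I$ be a minimal left ideal. Pick $z\in r*I\subseteq I$, and let $E=e*S*e\subseteq I$ be the ideal group containing $z$. Then $E=z*E\subseteq r*S\subseteq R$, so $\chi$ restricts to a group homomorphism on $E$. This restriction is onto, since $\chi(e*[b]*e)=bB^0$ for $b\in B$.

By Lemma \ref{B0} and the normality of $B^0$ and $H_\infty$ in $B$, we have $\mu_MbB^0=\mu_MB^0b\subseteq\mu\,b\,H_\infty$. Lemmas \ref{v} and \ref{q} therefore give
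\begin{equation}\label{key}
q*x*v=q*[b]*v\qquad\text{whenever }x\in R\text{ and }\chi(x)=bB^0 .
\end{equation}
Suppose that $x,y\in E$ and $\chi(x)=\chi(y)$. Then $q*x*v=q*y*v$. Multiply by $e$ on both sides, and use $x=e*x*e$ and $y=e*y*e$, to get
\[
(e*q*e)*x*(e*v*e)=(e*q*e)*y*(e*v*e).
\]
All the factors lie in the group $E$, so $x=y$.

The assertion about $S_B(M^\ext)$ is the special case $G=B$, with $K\cap B$ in place of $K$.
\end{proof}

An explicit description of the kind given in \cite{BY} now follows from the theorem.

\begin{cor}
$S*q*v$ is a minimal subflow of $S$, and $q*S_B*v$ is an ideal group in it.
\end{cor}

\begin{proof}
Keep the notation of the last proof. By \eqref{key}, $q*v=q*e*v$. This type lies in the minimal left ideal $I*v$, so $S*q*v=I*v$. The ideal group containing it is $(q*e*v)*I*v$. Now $e*v*I=E$, since this set lies in $e*I=E$ and contains $(e*v*e)*E=E$. So the ideal group is $q*E*v$, which equals $q*S_B*v$ by \eqref{key} and the surjectivity of $\chi$ on $E$.
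\end{proof}

\begin{Example}
Suppose that $T$ is split of dimension $k$, as it is when $G$ is split reductive of rank $k$. Each $H_n$ then has finite index in $B$, so $B^0=H_\infty$ by Lemma \ref{B0}. Over every $M\succ\Q$ the Ellis group is therefore
\[
B/H_\infty\cong\varprojlim_n\bigl(\Q^\times/(\Q^\times)^{(n)}\bigr)^k\cong(\hat{\mathbb Z}\times\mathbb Z_p^\times)^k .
\]
Here $k=m$ for $\GL_m$, and $k=m-1$ for $\SL_m$.
\end{Example}

\end{document}
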